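# The patterns forced in the key of an alternating sign matrix

Claude

*Autonomous unpublished manuscript*

We determine the sets of permutation patterns whose key-avoiding alternating sign matrices (ASMs) have the same growth rate as all ASMs. Let $A_n$ be the number of ASMs of size $n$, and call a pattern *co-layered* if it is a skew sum of increasing permutations. If a set of patterns has no co-layered member, then at least $A_{n-2\lfloor\sqrt n\rfloor}$ ASMs of size $n$ key-avoid it. If it has one, then at most $e^{-cn^2}A_n$ do. Thus key-avoiders have the full growth rate for all but $2^{k-1}$ of the $k!$ patterns of size $k$, and for none of the exceptions. The main step is a large deviation bound for the entries of the key. It comes from an injection on monotone triangles and a log-concavity property of their numbers.

**Keywords:** alternating sign matrix, ASM key, pattern avoidance, monotone triangle, bumpless pipe dream, asymptotic enumeration

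## 1 Introduction

An *alternating sign matrix* (ASM) is a square matrix with entries in $\{0,1,-1\}$ in which the nonzero entries of every row and column alternate in sign and sum to $1$. The formula
$$A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}$$
for their number was conjectured by Mills, Robbins and Rumsey [15] and proved by Zeilberger [18] and Kuperberg [12]. By Stirling's formula,
$$\log A_n=\gamma n^2+O(n\log n),\qquad \gamma=\log\frac{3\sqrt3}{4}. \tag{1}$$

Lascoux [13] associated to each ASM a permutation, its *key*, obtained by eliminating the $-1$s one at a time (see also [1]). Bouvel, Smith and Striker [4] used the key to extend pattern avoidance to ASMs. We follow their conventions: the key is the southwest key, and the matrix of a permutation $\sigma$ has its $1$s in positions $(i,\sigma(i))$. The description of the key that we work with is recalled in Section 2.

**Definition 1.1.** An ASM *key-avoids* a set $S$ of permutations if its key avoids every pattern in $S$. The set of such ASMs of size $n$ is denoted $\mathrm{Av}^{\mathrm{key}}_n(S)$.

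It is shown in [4] that $\mathrm{Av}^{\mathrm{key}}_n(231)$ and $\mathrm{Av}^{\mathrm{key}}_n(312,321)$ are counted by the Catalan numbers. It is also shown there that $\mathrm{Av}^{\mathrm{key}}_n(312)$ is in bijection with the gapless monotone triangles, whose number was estimated in [2]. The enumeration was left open for the other four patterns of size 3 and for all patterns of size 4.

For permutations, avoiding any pattern reduces the count from $n!$ to at most exponential, by the Marcus–Tardos theorem [14]. We ask the corresponding question for keys: which patterns reduce the growth rate (1)?

**Definition 1.2.** A permutation is *layered* if it is a direct sum of decreasing permutations, called its *layers*. It is *co-layered* if it is a skew sum of increasing permutations, again called layers.

For example, $21\,543\,6$ is layered, and its reverse $6\,345\,12$ is co-layered. There are $2^{k-1}$ co-layered permutations of size $k$. They are the permutations that avoid $132$ and $213$.

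**Theorem 1.3.** *Let $S$ be any set of patterns.*

*(a) If no pattern in $S$ is co-layered, then for all $n\ge5$,*
$$A_{n-2\lfloor\sqrt n\rfloor}\le|\mathrm{Av}^{\mathrm{key}}_n(S)|\le A_n .$$
*In particular, $\log|\mathrm{Av}^{\mathrm{key}}_n(S)|=\gamma n^2+O(n^{3/2})$.*

*(b) If some pattern in $S$ is co-layered, then there is $c>0$ such that for all large $n$,*
$$|\mathrm{Av}^{\mathrm{key}}_n(S)|\le e^{-cn^2}A_n .$$

Thus the co-layered permutations form the smallest permutation class that carries the full growth rate of ASMs. Table 1 shows what this gives for the sets tabulated in [4]. The outcome cannot be read from the small cases. At $n=6$ there are $4097$ ASMs key-avoiding $2431$ and $5980$ key-avoiding $4123$. Yet the first count eventually exceeds the second by a factor $e^{\Omega(n^2)}$.

| Excluded patterns | Logarithm of the number of ASMs |
|---|---|
| $132$; $213$; the pair $132$ & $213$ | $\gamma n^2+O(n^{3/2})$ |
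| any other pattern or pair of patterns of size 3 | at most $(\gamma-c)n^2$ |
| $1234$; $2341$; $3412$; $3421$; $4123$; $4231$; $4312$; $4321$ | at most $(\gamma-c)n^2$ |
| any of the other sixteen patterns of size 4 | $\gamma n^2+O(n^{3/2})$ |

**Tab. 1:** Theorem 1.3 for small patterns. Here $c$ is a positive constant.

The constant $c$ in (b) cannot be uniform: for a pattern of size $k$ it is $O(k^{-1/2})$ (Corollary 3.3). We do not find the exact growth rate in case (b), and we do not claim that the error term in (a) is optimal.

The closest earlier work is that of Morales, Panova, Petrov and Yeliussizov [16]. They weight each ASM by $2$ to the number of its $-1$s. The weighted number of ASMs with a given key is then a specialization of a Grothendieck polynomial, and the key is governed by an exactly solvable particle system. They find its limit, and they show that layered permutations (co-layered in our convention) attain the full weighted growth rate. Part (a) is an unweighted counterpart of that last result. Their methods depend on the weight $2$, and our proofs are different. We know of no earlier form of part (b). For the different notion of classical avoidance in ASMs, see [10, 3, 9].

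The paper is organized as follows. In Section 2, we describe the key through pipes and monotone triangles. In Section 3, we prove Theorem 1.3(a) by an explicit injection. In Section 4, we prove Theorem 4.6, which limits how large the first entries of the northwest key can be. In Section 5, we combine this with a local argument to prove Theorem 1.3(b).

## 2 Keys, pipes and monotone triangles

In the proofs we use the northwest version of the key. For an ASM $A$, let $\kappa(A)$ be the permutation obtained by turning $A$ upside down, taking the key, and reversing the result. Then the number of ASMs with key $\sigma$ equals the number with $\kappa(A)=\sigma^{\mathrm{rev}}$. Patterns are reversed as well, so from now on layered permutations take the place of co-layered ones. The northwest key process is symmetric in the main diagonal (compare [4, Proposition 2.7]), so
$$\kappa(A^{T})=\kappa(A)^{-1}. \tag{2}$$

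We attach to $A$ its *bumpless pipe dream*, as follows.

- The vertical edge below the cell $(i,j)$ is *occupied* if $A(1,j)+\dots+A(i,j)=1$.
- The horizontal edge to the right of $(i,j)$ is *occupied* if $A(i,1)+\dots+A(i,j)=1$.

All edges on the bottom and right sides of the matrix are occupied, and no edge on the top or left side is. Orient the edges north and east. Each cell then has as many occupied incoming edges as outgoing ones. A cell with four occupied edges is a *crossing*.

Give the edge at the bottom of column $j$ the label $j$, and propagate the labels along occupied edges. At a crossing, the larger label leaves to the north and the smaller one leaves to the east. The edges with a given label form a *pipe*. A pipe moves only north and east, so it visits fewer than $2n$ cells.

**Theorem 2.1** (Weigandt [17, Sections 2.3 and 4]). *The label that leaves the right side of the matrix in row $i$ is $\kappa(A)(i)$.*

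A *monotone triangle* of order $n$ is an integer array $x=(x_{i,j})_{1\le j\le i\le n}$ such that
$$x_{i,j}<x_{i,j+1}\qquad\text{and}\qquad x_{i,j}\le x_{i-1,j}\le x_{i,j+1}.$$
We allow any strictly increasing bottom row $u$, and we write $M(u)$ for the number of triangles with this bottom row. Adding a constant to all entries of $u$ does not change $M(u)$.

ASMs of size $n$ correspond bijectively to triangles with bottom row $(1,\dots,n)$. Row $i$ of the triangle lists the columns of the occupied edges below row $i$ of the matrix. We identify an ASM with its triangle.

We say that $x$ has a *crossing of level $j$ in row $i$* if $x_{i-1,j}=x_{i,j+1}$. Define words $w_n,w_{n-1},\dots,w_1$, starting from $w_n=12\cdots n$. To obtain $w_{i-1}$ from $w_i$, do the following for $j=1,\dots,i-1$ in this order: if there is a crossing of level $j$ in row $i$, put the letters in positions $j$ and $j+1$ in decreasing order.

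**Lemma 2.2.** *The first $i$ letters of $w_i$ are the labels below row $i$, read from left to right. The remaining letters are $\kappa(A)(i+1),\dots,\kappa(A)(n)$. In particular, $w_1=\kappa(A)$.*

**Proof:** Draw each crossing in row $i$ as two touching elbows, one joining west to north and one joining south to east. Row $i$ then consists of $i$ strands. For $j<i$, strand $j$ enters from below in column $x_{i,j}$ and leaves upward in column $x_{i-1,j}$. Strand $i$ leaves on the right.

Strands $j$ and $j+1$ touch exactly when $x_{i-1,j}=x_{i,j+1}$. In that case strand $j$ continues with the larger of the two labels, and strand $j+1$ with the smaller. The touching points occur from left to right in increasing order of $j$. The lemma follows by downward induction on $i$ and Theorem 2.1. □

We will often use the following consequence: *once a letter stands to the left of a smaller letter, it remains so, and the two form an inversion of $\kappa(A)$.*

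## 3 Many ASMs with the same layered key

In this section, we prove Theorem 1.3(a). Starting from an arbitrary ASM, we add rows that act as passes of bubble sort. We then repeat some of the strands, so that the sorting is confined to the layers.

**Theorem 3.1.** *Let $\lambda$ be a layered permutation of size $n$ with $p$ layers, the largest of size $L$. Then at least $A_{n-L-p+2}$ ASMs satisfy $\kappa(A)=\lambda$.*

**Proof:** Set $q=n-L-p+2\ge1$ and $r=q+L-1=n-p+1$. Let $x$ be a triangle with bottom row $(1,\dots,q)$. For $i\ge1$ and $1\le j\le\min(i,r)$, define
$$y_{i,j}=\begin{cases}x_{i,j}+L-1&\text{if } i\le q,\\ j+r-i&\text{if } q\le i\le r,\\ j&\text{if } i\ge r.\end{cases}$$
This array satisfies the inequalities of a monotone triangle wherever its entries are defined. For $1\le t\le L-1$, it has crossings of all levels $1,\dots,r-t$ in row $r+1-t$.

For a position $j\in\{1,\dots,n\}$, let $a=a(j)$ be the number of layers of $\lambda$ that precede the layer containing $j$. As $j$ increases from $1$ to $n$, the number $j-a(j)$ increases from $1$ to $r$ in steps of $0$ or $1$. Define
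$$z_{i,j}=y_{i-a,\,j-a}+a\qquad(1\le j\le i\le n).$$

We check that $z$ is an ASM. Since $n-a\ge r$, its bottom row is $(1,\dots,n)$. Inequalities that involve positions in a single layer are inherited from $y$. If $j<n$ is the last position of a layer, then
$$z_{i,j+1}=y_{i-a-1,\,j-a}+a+1=z_{i-1,j}+1>z_{i-1,j}\ge z_{i,j}.$$
So $z$ is a monotone triangle, and it has no crossing whose level separates two layers. Every entry of $x$ can be read from $z$, so the map $x\mapsto z$ is injective.

It remains to compute $\kappa$. No letter ever leaves its layer. Consider a layer occupying the positions $e-\ell+1,\dots,e$, and let $a=a(e)$. Since $e-a\le r$ and $\ell\le L$, for each $1\le t\le\ell-1$ the triangle $z$ has crossings of all levels $e-\ell+1,\dots,e-t$ in row $r+1-t+a$. By induction on $t$, after this row the $t$ smallest letters of the layer occupy its last $t$ positions in decreasing order, and they stay there. Hence every layer ends in decreasing order, and $\kappa(z)=\lambda$. □

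**Example 3.2.** For $\lambda=21\,43\,65$ we have $q=3$, and the construction sends
$$x=\begin{matrix}2\\1&3\\1&2&3\end{matrix}\qquad\text{to}\qquad z=\begin{matrix}3\\2&4\\2&3&5\\1&2&4&5\\1&2&3&4&6\\1&2&3&4&5&6\end{matrix}$$
The crossings of $z$ have level $5$ in row $6$, level $3$ in row $5$, and levels $1$ and $3$ in row $4$.

**Proof of Theorem 1.3(a):** Choose a layered $\lambda$ of size $n$ with $p,L\le\lceil\sqrt n\rceil$. Then $n-L-p+2\ge n-2\lfloor\sqrt n\rfloor$. By Theorem 3.1, at least $A_{n-2\lfloor\sqrt n\rfloor}$ ASMs have key $\lambda^{\mathrm{rev}}$. Every pattern of $\lambda^{\mathrm{rev}}$ is co-layered, so all these ASMs key-avoid $S$. The asymptotic formula follows from (1). □

The same construction shows that long co-layered patterns lower the growth rate only slightly.

**Corollary 3.3.** *Let $\pi$ be co-layered of size $k\ge2$. Let $t$ be the larger of its number of layers and the size of its largest layer. Then $t\ge\sqrt k$, and*
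$$\liminf_{n\to\infty}\frac{\log|\mathrm{Av}^{\mathrm{key}}_n(\pi)|}{\log A_n}\ge\Big(1-\frac1{t-1}\Big)^2 .$$

**Proof:** Clearly $k\le t^2$. If $\pi$ has $t$ layers, take $\lambda$ with $t-1$ layers of nearly equal sizes. If $\pi$ has a layer of size $t$, take $\lambda$ with $\lceil n/(t-1)\rceil$ layers of size at most $t-1$. In both cases $\lambda^{\mathrm{rev}}$ avoids $\pi$, and $L+p=n/(t-1)+O(1)$. Now apply Theorem 3.1 and (1). □

## 4 Log-concavity and the first entries of the key

In this section, we show that it is very unlikely for many small labels to leave the matrix far from the top. The idea is to compare two effects of widening a gap in the bottom row of a triangle. A gap near the left end of the row $(1,\dots,n)$ increases the number of triangles only a little. A gap in the middle of a long row increases it much more. We then use the pipes to carry a gap from the first place to the second.

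Write $\mathbf e_h=(1,\dots,1,0,\dots,0)$ for the vector with $h$ ones. Its length will be clear from the context. The proof of our first lemma combines Daykin's inequality with a translation, a standard device for posets (see [7] and the references there).

**Lemma 4.1.** *Let $u$ be a strictly increasing sequence of length $k>h\ge1$, and let $f(m)=M(u-m\mathbf e_h)$ for $m\ge0$. Then $f(m)^2\ge f(m-1)f(m+1)$ for all $m\ge1$.*

**Proof:** The monotone triangles of order $k$ with entries in a fixed large interval form a finite distributive lattice under entrywise minimum and maximum. Daykin's inequality [8] states that any two subsets $X,Y$ of such a lattice satisfy $|X||Y|\le|X\wedge Y||X\vee Y|$.

Let $\mathbf 1$ be the all-ones vector. Let $X$ be the set of triangles with bottom row $u-(m+1)\mathbf e_h$, and let $Y$ be the set with bottom row $u-(m-1)\mathbf e_h-\mathbf 1$. Every element of $X\vee Y$ has bottom row $u-m\mathbf e_h$. Every element of $X\wedge Y$ has bottom row $u-m\mathbf e_h-\mathbf 1$. So both sets have at most $f(m)$ elements. □

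**Lemma 4.2.** *For $1\le s<n$ and $m\ge0$,*
$$M\big((1,\dots,n)-m\mathbf e_s\big)\le\binom{n+s}{s}^{m}A_n .$$

**Proof:** Call the left side $f(m)$, so that $f(0)=A_n$. After adding $1$ to all entries, $f(1)$ counts the triangles with bottom row $\{1,\dots,n+1\}\setminus\{s+1\}$. These correspond to the ASMs of size $n+1$ whose last row has its $1$ in column $s+1$. By the refined enumeration of ASMs [19],
$$f(1)=A_n\binom{n+s}{n}\binom{2n-s}{n}\Big/\binom{2n}{n}\le\binom{n+s}{s}A_n .$$
By Lemma 4.1, $f(m)\le f(0)\,\big(f(1)/f(0)\big)^m$. □

**Lemma 4.3.** *Let $1\le u_1<\dots<u_{2h}\le n$ and $0\le m\le n$. Then*
$$M(u-m\mathbf e_h)\ge2^{mh^2/(8n)}\,M(u).$$

**Proof:** For a strictly increasing sequence $v$ of length $k$, let $V(v)=\prod_{i<j}\frac{v_j-v_i}{j-i}$. We first show that
$$V(v)\le M(v)\le2^{\binom k2}V(v). \tag{3}$$
A Gelfand–Tsetlin pattern is defined like a monotone triangle, but with weakly increasing rows. By Weyl's dimension formula, the number of them with bottom row $g$ is $\prod_{i<j}\frac{g_j-g_i+j-i}{j-i}$.

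Take a Gelfand–Tsetlin pattern with bottom row $(v_j-j)_j$, and add $j$ to the $j$-th entry of each row. The result is a monotone triangle with bottom row $v$, which gives the lower bound in (3). Conversely, every monotone triangle is a Gelfand–Tsetlin pattern, and $j-i\le v_j-v_i$. This gives the upper bound.

Now let $f(m)=M(u-m\mathbf e_h)$. Replacing $u$ by $u-8n\mathbf e_h$ multiplies each of the $h^2$ differences $u_j-u_i$ with $i\le h<j$ by more than $8$. The other differences do not change. By (3),
$$\frac{f(8n)}{f(0)}\ge 8^{h^2}\,2^{-\binom{2h}2}\ge2^{h^2}.$$
By Lemma 4.1, $f(m)/f(0)\ge\big(f(8n)/f(0)\big)^{m/(8n)}$. □

We now describe the map that carries the gap. Fix integers $1\le m\le s\le h\le n/2$. Let $x$ be an ASM of size $n$, with words $w_i$ as in Section 2. For $1\le j\le i\le n$, let $t_{i,j}$ be the number of letters at most $s$ that occupy a position at least $j$ in $w_i$. Similar counts serve as height functions in [16]. Define
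$$d_{i,j}=\begin{cases}m&\text{if } j\le s,\\ \min(m,t_{i,j})&\text{if } s<j\le h,\\ 0&\text{if } j>h,\end{cases}\qquad\qquad\Phi(x)_{i,j}=x_{i,j}-d_{i,j}.$$

**Proposition 4.4.** *The map $\Phi$ is an injection from the ASMs of size $n$ to the monotone triangles with bottom row $(1,\dots,n)-m\mathbf e_s$.*

**Proof:** In passing from $w_i$ to $w_{i-1}$, only the step of level $j-1$ can change the set of letters in positions at least $j$. If it does, it replaces one of these letters by a smaller one. Hence the array $d$ has the following properties.

1. We have $d_{i,j}\ge d_{i,j+1}$.
2. We have $d_{i-1,j}-d_{i,j}\in\{0,1\}$. The value $1$ occurs only if there is a crossing of level $j-1$ in row $i$.
3. The number $d_{i-1,j}$ is determined by $w_i$ and by the crossings of levels less than $j$ in row $i$.

Let $y=\Phi(x)$. Its rows are strictly increasing by property 1. By properties 1 and 2, $d_{i-1,j}\ge d_{i,j+1}$, so $y_{i-1,j}\le y_{i,j+1}$.

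The inequality $y_{i,j}\le y_{i-1,j}$ is clear when $d_{i-1,j}=d_{i,j}$. Otherwise, property 2 gives $x_{i,j}=x_{i-1,j-1}<x_{i-1,j}$, and the inequality holds again. So $y$ is a monotone triangle. Its bottom row is as stated, because $t_{n,j}=0$ for $j>s$.

We recover $x$ from $y$ row by row from the bottom, reading each row from left to right. Suppose that we know rows $i,\dots,n$ of $x$ and the entries $x_{i-1,1},\dots,x_{i-1,j-1}$. Then we know $w_i$ and the crossings of levels less than $j$ in row $i$. By property 3, we know $d_{i-1,j}$, and hence $x_{i-1,j}=y_{i-1,j}+d_{i-1,j}$. □

**Example 4.5.** Take the triangle $z$ of Example 3.2, with $m=s=1$ and $h=3$. The letter $1$ moves to position $2$ in row $4$ and stays there. So $\Phi$ subtracts $1$ from the first entry of every row, and from the second entry of rows $2$ and $3$:
$$\Phi(z)=\begin{matrix}2\\1&3\\1&2&5\\0&2&4&5\\0&2&3&4&6\\0&2&3&4&5&6\end{matrix}$$

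We now prove the main theorem of this section.

**Theorem 4.6.** *Let $1\le m\le s\le h\le n/2$. The number of ASMs $A$ of size $n$ for which at least $m$ of the entries $\kappa(A)(1),\dots,\kappa(A)(s)$ exceed $2h$ is at most*
$$A_n\left(\binom{n+s}{s}\,2^{-h^2/(8n)}\right)^{m}.$$

**Proof:** By (2), we may count instead the set $E$ of ASMs for which at least $m$ of the letters $1,\dots,s$ occupy positions greater than $2h$ in $\kappa$.

Let $x\in E$ and $i\le2h$. By Lemma 2.2, the word $w_i$ agrees with $\kappa$ in the positions greater than $2h$. Therefore $t_{i,j}\ge m$ for all $j\le i$. So in the top $2h$ rows, $\Phi$ simply subtracts $m$ from the entries with $j\le h$.

Group all the triangles with bottom row $(1,\dots,n)-m\mathbf e_s$ into classes, according to their rows $2h,\dots,n$. Consider a class that meets $\Phi(E)$, and let $v$ be its row $2h$. The class has $M(v)$ elements.

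If $x\in E$ and $\Phi(x)$ lies in this class, then row $2h$ of $x$ is $u=v+m\mathbf e_h$, and the entries of $u$ lie in $\{1,\dots,n\}$. Moreover, the top $2h$ rows of $x$ determine those of $\Phi(x)$. Hence at most $M(u)$ elements of the class lie in $\Phi(E)$. By Lemma 4.3, this is at most a fraction $2^{-mh^2/(8n)}$ of the class.

Summing over the classes and using Proposition 4.4, we obtain
$$|E|=|\Phi(E)|\le2^{-mh^2/(8n)}\,M\big((1,\dots,n)-m\mathbf e_s\big).$$
Lemma 4.2 completes the proof. □

## 5 Reversing windows and key-avoidance of co-layered patterns

In this section, we prove Theorem 1.3(b). We find a long decreasing subsequence in $\kappa(A)$ at each of several scales. Theorem 4.6 will guarantee that subsequences at different scales form a direct sum. Probabilities refer to a uniformly random ASM of size $n$.

The *height function* of $A$ is
$$H(i,j)=i+j-2\sum_{i'\le i,\ j'\le j}A(i',j')\qquad(0\le i,j\le n).$$
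The difference $H(i,j)-H(i,j-1)$ is $-1$ if the edge below the cell $(i,j)$ is occupied, and $+1$ otherwise. The difference $H(i,j)-H(i-1,j)$ records the edge to the right of that cell in the same way. It is well known that $A\mapsto H$ is a bijection onto the functions that change by $\pm1$ between neighboring points and agree with $|i-j|$ on the boundary.

**Definition 5.1.** A *reversing window* of size $\ell$ is a square of $\ell\times\ell$ consecutive cells whose occupied edges are those of the permutation matrix of $\ell\cdots21$. Equivalently, for some $(a,b)$,
$$H(a+i,b+j)=H(a,b)+\ell-|i+j-\ell|\qquad(0\le i,j\le\ell).$$

**Lemma 5.2.** *The labels of the $\ell$ pipes that pass through a reversing window of size $\ell$ form a decreasing subsequence of $\kappa(A)$.*

**Proof:** The $\ell$ pipes enter the window from below, and no other pipe enters it. In each row of the window, the leftmost of the pipes still inside turns east, and every cell of the window further east in that row is a crossing. So the smallest of the remaining labels leaves the window to the east, while the others continue north.

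At this point in the process of Lemma 2.2, the smallest label stands to the right of all the others. It therefore forms an inversion of $\kappa(A)$ with each of them. Hence every two of the $\ell$ labels form an inversion. □

The next lemma is a pattern theorem in the style of Kesten [11]. Its proof uses the standard extension of Lipschitz height functions.

**Lemma 5.3.** *Fix $\ell\ge2$ and $0<\sigma<1$, and let $s=\lfloor\sigma n\rfloor$. There is $\beta>0$ such that, for all large $n$, with probability at least $1-e^{-\beta n^2}$ the top $s$ rows contain at least $\beta n^2$ disjoint reversing windows of size $\ell$.*

**Proof:** We proceed in four steps.

*Step 1: the top rows have many nonzero entries.* Condition on the last $n-s$ rows of the matrix. They determine row $s$ of the triangle, say $u$, and the top $s$ rows are uniformly distributed among $M(u)$ possibilities. We have $M(u)\ge A_s$. Indeed, adding $u_j-j$ to the $j$-th entry of each row turns a triangle with bottom row $(1,\dots,s)$ into one with bottom row $u$.

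Since signs alternate, the top $s$ rows are determined by the positions of their nonzero entries. So at most $(e/\alpha)^{\alpha n^2}$ of the possibilities have fewer than $\alpha n^2$ nonzero entries. By (1), we can fix $\alpha>0$ so small that this number is at most $A_s^{1/2}$ for large $n$. Thus, with probability at least $1-A_s^{-1/2}$, the top $s$ rows have at least $\alpha n^2$ nonzero entries.

*Step 2: many of these entries are well placed.* Fix integers $R\ge128\ell/\alpha$ and $Q\ge20R/\alpha$. Call a nonzero entry *central* if, in each of the four directions along its row and column, there are at least $4\ell$ other nonzero entries at distance less than $R$.

Cut every row and every column into $\lceil n/R\rceil$ segments of at most $R$ cells. A nonzero entry that is not central is among the first $4\ell$ or the last $4\ell$ nonzero entries of one of its two segments. So for $n\ge R$ there are at most $32\ell n^2/R\le\alpha n^2/4$ such entries.

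A *block* is a square $[iQ,(i+1)Q]\times[jQ,(j+1)Q]$, with integers $i,j$, that is contained in $[0,s]\times[0,n]$. Call a position $(a,b)$ *deep* if $[a-R,a+R]\times[b-R,b+R]$ lies in a block. For large $n$, at most $5Rn^2/Q\le\alpha n^2/4$ positions in the top $s$ rows are not deep.

Hence, on the event of Step 1, there are at least $\alpha n^2/2$ deep central entries. At least $\alpha n^2/(2Q^2)$ blocks contain one.

*Step 3: a window can be inserted at a deep central entry.* Let $v=(a,b)$ be such an entry, and let $|\cdot|$ denote the $\ell^1$ norm.

The edge below a $1$ is occupied and the edge below a $-1$ is not, and the same holds for the edge to the right. So along each of the four straight lattice segments of length $R$ starting at $v$, the function $H$ goes up at least $2\ell$ times and down at least $2\ell$ times. If $\|p-v\|_\infty\ge R$, then some shortest lattice path from $v$ to $p$ begins with one of these segments. Therefore
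$$|H(p)-H(v)|\le|p-v|-4\ell\qquad\text{whenever }\|p-v\|_\infty\ge R. \tag{4}$$

On $W=v+\{0,\dots,\ell\}^2$, define $g(a+i,b+j)=H(v)+\ell-|i+j-\ell|$. For every lattice point $p$, set
$$g^+(p)=\min_{p'\in W}\big(g(p')+|p-p'|\big),\qquad g^-(p)=\max_{p'\in W}\big(g(p')-|p-p'|\big).$$
Both functions are $1$-Lipschitz, have the same parity as $H$ at every point, and agree with $g$ on $W$. Hence
$$H'=\max\big(g^-,\min(H,g^+)\big)$$
changes by $\pm1$ between neighboring points and agrees with $g$ on $W$.

For $p'\in W$ we have $|g(p')-H(v)|\le\ell$ and $|p'-v|\le2\ell$. It follows that
$$g^+(p)\ge H(v)+|p-v|-3\ell,\qquad g^-(p)\le H(v)-|p-v|+3\ell.$$
By (4), $H'(p)=H(p)$ whenever $\|p-v\|_\infty\ge R$. So $H'$ is the height function of an ASM, it differs from $H$ only in the interior of the block containing $v$, and it has a reversing window in that block.

*Step 4: resampling the blocks.* Condition on the values of $H$ at all points that are not interior to a block. The interiors of the blocks are then independent, and each is uniform among at most $2^{Q^2}$ fillings.

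Call a block *open* if one of its fillings contains a reversing window of size $\ell$. This depends only on the values we conditioned on. By Steps 1 to 3, with probability at least $1-A_s^{-1/2}$ there are at least $\alpha n^2/(2Q^2)$ open blocks. Each open block contains a reversing window with conditional probability at least $2^{-Q^2}$.

Let $\mu=2^{-Q^2}\alpha n^2/(2Q^2)$. By the Chernoff bound, the probability that fewer than $\mu/2$ blocks contain a reversing window is at most $A_s^{-1/2}+e^{-\mu/8}$. Windows in different blocks are disjoint, so any small enough $\beta$ has the stated property. □

**Proposition 5.4.** *For every $\ell\ge2$ and $0<\delta\le1$, there are $\delta'\in(0,\delta)$ and $c>0$ with the following property. For all large $n$, with probability at least $1-e^{-cn^2}$, the permutation $\kappa(A)$ has a decreasing subsequence of length $\ell$ whose positions and values all lie in $(\delta'n,\delta n]$.*

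**Proof:** Let $h=\lfloor\delta n/2\rfloor$. Choose $\sigma\in(0,\delta/4)$ so small that $s=\lfloor\sigma n\rfloor$ satisfies
$$\binom{n+s}{s}\le2^{h^2/(16n)}$$
for all large $n$. This is possible because the logarithm of the left side is at most $\sigma n\log(2e/\sigma)$, while $h^2/n\sim\delta^2n/4$.

Let $\beta$ be given by Lemma 5.3; we may assume that $\beta\le\sigma$. Set $m=\lceil\beta n/8\rceil$ and $\delta'=\beta/16$. By Theorem 4.6 and Lemma 5.3, both of the following hold, except with probability at most $2^{-mh^2/(16n)}+e^{-\beta n^2}$.

1. Fewer than $m$ of the pipes that leave in the top $s$ rows have a label greater than $2h$.
2. The top $s$ rows contain at least $\beta n^2$ disjoint reversing windows of size $\ell$.

The exceptional probability is at most $e^{-cn^2}$ for some $c>0$ and all large $n$.

Assume that both statements hold. Call a pipe *bad* if it is one of the pipes in statement 1, or if its label or its exit row is at most $\delta'n$. There are at most $m-1+2\delta'n<\beta n/4$ bad pipes. Each visits fewer than $2n$ cells, so together they meet fewer than $\beta n^2/2$ of the windows in statement 2.

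Choose a window that meets no bad pipe. Pipes never move south, so its $\ell$ pipes leave in the top $s$ rows. Since they are not bad, their exit rows lie in $(\delta'n,s]$ and their labels lie in $(\delta'n,2h]$. By Lemma 5.2, they form the required subsequence. □

**Proof of Theorem 1.3(b):** Let $\pi\in S$ be co-layered. Choose $k$ and $\ell\ge2$ such that $\pi^{\mathrm{rev}}$ is contained in the layered permutation $\tau$ with $k$ layers of size $\ell$. Set $\delta_0=1$, and let $\delta_{i+1}$ be the number $\delta'$ that Proposition 5.4 gives for $\delta=\delta_i$.

By a union bound, there is $c>0$ such that the following holds for large $n$ with probability at least $1-e^{-cn^2}$. For each $0\le i<k$, the permutation $\kappa(A)$ has a decreasing subsequence of length $\ell$ with positions and values in $(\delta_{i+1}n,\delta_in]$.

These intervals are disjoint, so the $k$ subsequences together form an occurrence of $\tau$. Hence $\kappa(A)$ avoids $\pi^{\mathrm{rev}}$ for at most $e^{-cn^2}A_n$ ASMs. By the first paragraph of Section 2,
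$$|\mathrm{Av}^{\mathrm{key}}_n(S)|\le|\mathrm{Av}^{\mathrm{key}}_n(\pi)|\le e^{-cn^2}A_n .\qquad\square$$

**Remark 5.5.** Bufetov and Obukhov [5, Theorem 1.1], [6] recently determined the limit shape of a uniformly random ASM. The rescaled corner sums deviate from it by more than $\varepsilon$ with probability at most $e^{-a_\varepsilon n^2}$, where $a_\varepsilon>0$. By Theorem 1.3(a), a uniformly random element of $\mathrm{Av}_n^{\mathrm{key}}(S)$ has this same limit shape whenever $S$ has no co-layered pattern. So do the ASMs whose key is the single permutation $\lambda^{\mathrm{rev}}$ used in the proof of that part. In particular, the limit shape alone says little about the key.

**Remark 5.6.** Two questions remain open. When $\pi$ is co-layered, does $n^{-2}\log|\mathrm{Av}^{\mathrm{key}}_n(\pi)|$ always converge? When $\pi$ is not co-layered, what is the order of $\log\big(A_n/|\mathrm{Av}^{\mathrm{key}}_n(\pi)|\big)$? We have shown that it is $O(n^{3/2})$. We expect it to be $\Theta(n)$, but we have not proved this.

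## References

[1] J.-C. Aval. Keys and alternating sign matrices. *Sém. Lothar. Combin.* 59, Art. B59f. arXiv:0711.2150.

[2] A. Ayyer, R. Cori and D. Gouyou-Beauchamps. Monotone triangles and 312 pattern avoidance. *Electron. J. Combin.* 18(2), 2011. arXiv:1101.1666.

[3] M. Bouvel, E. Egge, R. Smith, J. Striker and J. Troyka. Enumeration of pattern-avoiding alternating sign matrices: an asymptotic dichotomy. Preprint, 2025.

[4] M. Bouvel, R. Smith and J. Striker. Key-avoidance for alternating sign matrices. arXiv:2408.05311.

[5] A. Bufetov and E. Obukhov. Limiting shape of alternating sign matrices. arXiv:2609.16994.

[6] A. Bufetov and E. Obukhov. The limit shape of uniform alternating sign matrices. arXiv:2612.02173.

[7] S. H. Chan and I. Pak. Multivariate correlation inequalities for $P$-partitions. arXiv:2212.11954.

[8] D. E. Daykin. A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$. *Nanta Math.* 10:58–60, 1977.

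[9] H. Höngesberg, M. Konvalinka and S. Linusson. Pattern avoidance in alternating sign rectangles I: Extended avoidance. arXiv:2610.07442.

[10] R. Johansson and S. Linusson. Pattern avoidance in alternating sign matrices. *Ann. Comb.* 11:471–480, 2007.

[11] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4:960–969, 1963.

[12] G. Kuperberg. Another proof of the alternating-sign matrix conjecture. *Internat. Math. Res. Notices* 1996(3):139–150.

[13] A. Lascoux. Chern and Yang through ice. Preprint, 2002.

[14] A. Marcus and G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. *J. Combin. Theory Ser. A* 107:153–160, 2004.

[15] W. H. Mills, D. P. Robbins and H. Rumsey. Alternating sign matrices and descending plane partitions. *J. Combin. Theory Ser. A* 34:340–359, 1983.

[16] A. H. Morales, G. Panova, L. Petrov and D. Yeliussizov. Grothendieck shenanigans: permutons from pipe dreams via integrable probability. arXiv:2407.21653.

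[17] A. Weigandt. Bumpless pipe dreams and alternating sign matrices. *J. Combin. Theory Ser. A* 182:105470, 2021. arXiv:2003.07342.

[18] D. Zeilberger. Proof of the alternating sign matrix conjecture. *Electron. J. Combin.* 3(2):R13, 1996.

[19] D. Zeilberger. Proof of the refined alternating sign matrix conjecture. *New York J. Math.* 2:59–68, 1996.
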